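\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\lf}{\mathrm{LF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{span}}

\begin{document}

\title{A short proof that Lipschitz free spaces on recursive families
of graphs are far from $\ell_1^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{B_n\}$ be the recursive family generated by a graph $B$. We prove:

(1) If the bottom and the top of $B$ are joined by more than one
geodesic, then the Banach--Mazur distance from the Lipschitz free
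space on $B_n$ to the $\ell_1$-space of the same dimension is at least
$cn$, with an explicit $c=c(B)>0$. This contains the $cn/\ln n$
estimate of Dilworth, Kutzarova, and Ostrovskii.

(2) In neither estimate can $c$ be chosen independently of $B$.

The proof of (1) uses the lifting property of $\ell_1$, one Lipschitz
function at each scale, and the triangle inequality. It needs no
symmetry of $B$, no basis of the cycle space, and no Sobolev inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and basic facts}

Let $G=(V,E)$ be a finite connected graph with its shortest path
distance $\dist$. A \emph{molecule} is a function $m:V\to\mathbb R$ with
zero sum. The \emph{Lipschitz free space} $\lf(G)$, also called the
transportation cost space, is the space of molecules with the norm
\[
\|m\|_{\lf}=\min\Big\{\sum_{x,y\in V}|a_{xy}|\dist(x,y):\
m=\sum_{x,y\in V}a_{xy}(\1_x-\1_y)\Big\}.
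\]
Give each edge $e$ a tail $e^-$ and a head $e^+$, and define
$\partial:\ell_1(E)\to\lf(G)$ by
\[
\partial F=\sum_{e\in E}F(e)(\1_{e^+}-\1_{e^-}).
\]
We think of $F$ as a flow. Clearly $\|\partial\|\le1$. Conversely, by
sending each term of an optimal representation of $m$ along a shortest
path, we get a flow $F$ with
\begin{equation}\label{E:Onto}
\partial F=m,\qquad \|F\|_1\le\|m\|_{\lf}.
\end{equation}
The kernel of $\partial$ is the \emph{cycle space} $Z(G)$. It is spanned
by the signed indicator functions of cycles and has dimension
$|E|-|V|+1$. Thus $\lf(G)=\ell_1(E)/Z(G)$ isometrically; see also
\cite[Proposition 10.10]{Ost13}.

For $A\subset E$ we write $\|F\|_A=\sum_{e\in A}|F(e)|$ and call this
number the \emph{mass of $F$ in $A$}. In this notation, subgraphs and
paths are identified with their edge sets. The Banach--Mazur distance
$d_{BM}$ between two spaces is the infimum of $\|T\|\|T^{-1}\|$ over all
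isomorphisms $T$ between them.

\subsection{Historical remarks}

Dilworth, Kutzarova, and Ostrovskii \cite[Theorem 4.2]{DKO20} proved
that if $B$ satisfies the seven conditions of
\cite[Section 4.1]{DKO20}, then the graphs $B_n$ generated by $B$ (see
Section \ref{S:Rec}) satisfy
\begin{equation}\label{E:DKO}
d_{BM}(\lf(B_n),\ell_1^{d(n)})\ge\frac{cn}{\ln n},\qquad n\ge2,
\end{equation}
where $d(n)=\dim\lf(B_n)$ and $c>0$. They average a projection onto
$Z(B_n)$ over a group of cycle-preserving bijections. Using a special
basis of $Z(B_n)$, they find vectors annihilated by every invariant
projection, and from these they build a test vector by recursion.

The logarithm was removed for diamond graphs in
\cite[Section 6]{DKO20} and for Laakso graphs in \cite{DKO21}, by means
of invariant projections and explicit orthogonal systems. Baudier,
Gartland, and Schlumprecht \cite{BGS23} showed that the free space on the
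$n$th diamond has $L_1$-distortion at least of order $\sqrt n$. Gartland
and Ostrovskii \cite[Theorem 1.2]{GO26} then obtained $L_1$-distortion of
order $n$ whenever $B$ has a cycle and all its edges lie on directed
bottom-top geodesics. Their proof combines a new Sobolev inequality with
mixed exponents, a description of the extreme points of a Sobolev ball,
and orthogonal systems of signs. Their theorem implies \eqref{E:DKO}
without the logarithm, so the linear order of growth obtained below is
already known. Our contribution is a short proof. It concerns the
Banach--Mazur distance and does not give their stronger conclusion about
embeddings into $L_1$.

\subsection{Overview of the paper}

\begin{enumerate}
\item[{\bf 1.}] In Section \ref{S:Proof} we prove \eqref{E:DKO}, without
the logarithm, assuming only the last of the seven conditions. An
isomorphism onto $\ell_1^{d(n)}$ gives a linear rule that assigns flows
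to molecules. For each copy of $B_k$ in $B_n$ we take the flow
assigned to its two ends and measure the normalized mass that lies
\emph{outside} this copy. Passing to a suitable copy of $B_{k-1}$
increases that quantity by a fixed amount, because vectors with zero sum
cannot be concentrated on disjoint sets.

\item[{\bf 2.}] In Section \ref{S:Examples} we specialize to diamond and
Laakso graphs.

\item[{\bf 3.}] The constant in \eqref{E:DKO} is called absolute in
\cite{DKO20}, although the proof there uses a parameter $\alpha$ of $B$.
In Section \ref{S:Const} we show that dependence on $B$ is unavoidable,
so ``absolute'' has to mean ``independent of $n$''. Our bound is at
least $\alpha n/4$. Section \ref{S:Const} is not used in the main proof.
\end{enumerate}

Two ideas in the proof are borrowed. The reduction to a linear choice of
flows is the standard lifting argument, which is also the first step in
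\cite[Fact 4.4]{DKO20}; in computer science such a choice is called a
linear oblivious routing. Gaining a fixed amount at each scale of a
recursive graph is familiar from lower bounds for online Steiner trees
\cite{IW91}, for routing on meshes \cite{MMVW97}, for Euclidean
distortion \cite{LP01,NR03}, and for random embeddings into trees
\cite{GNRS04,ST23}. What appears to be new here is the use of the
outside mass as the increasing quantity, together with the cancellation
argument which shows that it increases.

\subsection{Recursive families of graphs and their cells}\label{S:Rec}

Let $B$ be a finite connected simple directed graph with two distinct
marked vertices, the \emph{bottom} and the \emph{top}. Paths and
distances ignore the directions of edges. Let $D$ be the distance from
the bottom to the top. The following construction is that of Lee and
Raghavendra \cite{LR10}.

\begin{definition}
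The graph $B_0$ is a single directed edge. To get $B_n$ from $B_{n-1}$,
substitute a copy of $B$ for every edge $e$, with the bottom at $e^-$
and the top at $e^+$.
\end{definition}

Fix $n$, and let $0\le k\le n$. During the last $k$ substitutions each
edge of $B_{n-k}$ grows into a copy of $B_k$. We call this copy a
\emph{$k$-cell}, and we call the endpoints of the original edge its
\emph{ends}. Thus $B_n$ is the only $n$-cell, and the $0$-cells are the
edges of $B_n$. For $k\ge1$, a $k$-cell $X$ is the edge-disjoint union of
$(k-1)$-cells $X_i$, $i\in E(B)$, joined at their ends in the pattern of
$B$. These are the \emph{children} of $X$. We use two properties of cells.

\begin{enumerate}
\item[{\bf (a)}] A cell is attached to the rest of $B_n$ only at its ends.
\item[{\bf (b)}] Any two distinct vertices which are ends of $k$-cells
are at distance at least $D^k$. The two ends of one $k$-cell are at
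distance exactly $D^k$.
\end{enumerate}

Property {\bf (a)} is part of the construction. Property {\bf (b)} holds
because each round of substitutions multiplies the distances between the
existing vertices by $D$.

\section{Proof for general recursive families}\label{S:Proof}

\subsection{The condition on $B$}

We assume only that \emph{the bottom and the top of $B$ are joined by at
least two geodesics}. This is condition 7 of \cite[Section 4.1]{DKO20}.
Since $B$ is simple, it implies $D\ge2$. Fix two bottom-top geodesics
$p,q$ whose edge sets have the largest symmetric difference, and put
\[
\delta=\frac{|p\triangle q|}{2D}\in(0,1].
\]
The parameter $\alpha$ of \cite{DKO20} is the largest $\ell_1$-distance
from one of the vectors $\1_r/D$, where $r$ is a bottom-top geodesic, to
the average of all these vectors. Hence $\alpha\le2\delta$.

\subsection{The main result}

\begin{theorem}\label{T:Main}
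If the bottom and the top of $B$ are joined by at least two geodesics,
then for every $n\ge1$
\[
d_{BM}(\lf(B_n),\ell_1^{d(n)})\ge\frac{\delta n}2\ge\frac{\alpha n}4.
\]
In particular, \eqref{E:DKO} holds with $c=\frac12\delta\ln2$.
\end{theorem}

We write $E=E(B_n)$. The proof is completed in Section \ref{S:End},
after three short lemmas.

\subsection{Three lemmas on flows}

\begin{lemma}\label{L:Lift}
For every isomorphism $T:\lf(B_n)\to\ell_1^{d(n)}$ there is a linear map
$R:\lf(B_n)\to\ell_1(E)$ such that $\partial Rm=m$ for all $m$ and
$\|R\|\le\|T\|\|T^{-1}\|$.
\end{lemma}

\begin{proof}
Let $(e_j)$ be the unit vector basis of $\ell_1^{d(n)}$. By
\eqref{E:Onto} there are flows $F_j$ with $\partial F_j=T^{-1}e_j$ and
$\|F_j\|_1\le\|T^{-1}\|$. Put $Rm=\sum_j(Tm)_jF_j$.
\end{proof}

\begin{lemma}\label{L:Mass}
Let $X$ be a $k$-cell, $k\ge1$, and let $a,b$ be the ends of one of its
children. If $\partial F=\1_a-\1_b$, then $\|F\|_X\ge D^{k-1}$.
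\end{lemma}

\begin{proof}
Since $D\ge2$, at least one of $a,b$ is not an end of $X$. Replacing $F$
by $-F$ if necessary, we may assume that it is $a$. The function
\[
f(v)=\max\{D^{k-1}-\dist(v,a),\,0\}
\]
is $1$-Lipschitz. By {\bf (b)}, applied to $(k-1)$-cells, it vanishes at
$b$ and at both ends of $X$. By {\bf (a)} it therefore vanishes at both
endpoints of every edge outside $X$. Hence
\[
D^{k-1}=f(a)-f(b)=\sum_{e\in E}F(e)\big(f(e^+)-f(e^-)\big)\le\|F\|_X.
\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Cancel}
Let $(X_i)_{i\in I}$ be pairwise disjoint subsets of $X\subset E$, and
let $u_i\in\ell_1(E)$ satisfy $\sum_{i\in I}\pm u_i=0$ for some choice
of signs. Then
\[
\sum_{i\in I}\|u_i\|_{X\setminus X_i}\ge\frac12\sum_{i\in I}\|u_i\|_X.
\]
\end{lemma}

\begin{proof}
Each $u_j$ is a signed sum of the others, so
\[
\sum_j\|u_j\|_{X_j}\le\sum_j\sum_{i\ne j}\|u_i\|_{X_j}
\le\sum_i\|u_i\|_{X\setminus X_i}.
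\]
Add $\sum_i\|u_i\|_{X\setminus X_i}$ to both sides.
\end{proof}

\subsection{Completing the proof}\label{S:End}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Lemma \ref{L:Lift} it is enough to show that $\|R\|\ge\delta n/2$ for
every linear right inverse $R:\lf(B_n)\to\ell_1(E)$ of $\partial$. For a
$k$-cell $X$ with ends $s,t$, put
\[
u_X=D^{-k}R(\1_t-\1_s),\qquad \varphi(X)=\|u_X\|_{E\setminus X}.
\]
The number $\varphi(X)$ does not depend on the order of the ends, and
$\varphi(X)\le\|R\|$ by {\bf (b)}. We claim that
\begin{equation}\label{E:Step}
\text{every $k$-cell $X$, $k\ge1$, has a child $X_i$ with }
\varphi(X_i)\ge\varphi(X)+\frac\delta2.
\end{equation}
Applying this $n$ times, starting from $\varphi(B_n)=0$, gives the theorem.

To prove \eqref{E:Step}, let $s$ be the bottom and $t$ the top of $X$.
For $i\in p\cup q$ let $u_i=u_{X_i}$, with the ends of $X_i$ ordered by
increasing distance from the bottom in the pattern $B$. The molecules
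along $p$ telescope, as do those along $q$. Since $R$ is linear,
\begin{equation}\label{E:Tel}
\sum_{i\in p}u_i=Du_X=\sum_{i\in q}u_i.
\end{equation}

\emph{Mass outside $X$.} By \eqref{E:Tel} and the triangle inequality,
\begin{equation}\label{E:Out}
\sum_{i\in p}\|u_i\|_{E\setminus X}+\sum_{i\in q}\|u_i\|_{E\setminus X}
\ge2D\varphi(X).
\end{equation}

\emph{Mass inside $X$.} Cancelling the common terms in \eqref{E:Tel}
gives $\sum_{i\in p\triangle q}\pm u_i=0$. By Lemma \ref{L:Mass},
$\|u_i\|_X\ge1$ for each $i$. So Lemma \ref{L:Cancel} gives
\begin{equation}\label{E:In}
\sum_{i\in p\triangle q}\|u_i\|_{X\setminus X_i}
\ge\frac{|p\triangle q|}2=\delta D.
\end{equation}

Since $\varphi(X_i)=\|u_i\|_{E\setminus X}+\|u_i\|_{X\setminus X_i}$,
adding \eqref{E:Out} and \eqref{E:In} yields
\[
\sum_{i\in p}\varphi(X_i)+\sum_{i\in q}\varphi(X_i)
\ge2D\Big(\varphi(X)+\frac\delta2\Big).
\]
The left side has $2D$ terms, and \eqref{E:Step} follows.
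\end{proof}

\begin{remark}
The proof also bounds the relative projection constant through which
\eqref{E:DKO} was originally obtained. If $P$ is a projection of
$\ell_1(E)$ onto $Z(B_n)$, then $I-P=R\partial$ for a linear right
inverse $R$ of $\partial$, and $\|R\|\le\|I-P\|$ by \eqref{E:Onto}. Hence
$\|P\|\ge\delta n/2-1$.
\end{remark}

\section{Consequences for diamond and Laakso graphs}\label{S:Examples}

The diamonds $D_{n,r}$ of branching $r\ge2$ are generated by $r$ paths of
length $2$ with common endpoints. Here $D=2$ and $|p\triangle q|=4$, so
$\delta=1$. The Laakso graphs $\mathcal L_n$ are generated by a square
with an edge attached at each of two opposite vertices. Here $D=4$ and
$|p\triangle q|=4$, so $\delta=\frac12$.

\begin{corollary}
With $N$ denoting the dimension of the free space in each case,
\[
d_{BM}(\lf(D_{n,r}),\ell_1^N)\ge\frac n2,\qquad
d_{BM}(\lf(\mathcal L_n),\ell_1^N)\ge\frac n4.
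\]
\end{corollary}

For diamonds the distance is at most $4n+4$ by
\cite[Theorem 6.10]{DKO20}, so the order $n$ in Theorem \ref{T:Main}
cannot be improved in general. Computations tailored to these families
give better constants: $(2n+1)/3$ for $D_{n,2}$
\cite[Theorem 6.5]{DKO20} and $(3n-5)/8$ for $\mathcal L_n$ \cite{DKO21}.

\section{Dependence of the constant on $B$}\label{S:Const}

Let $D\ge4$ be even. In this section $B$ is a square with a path of length
$(D-2)/2$, called a \emph{tail}, attached at each of two opposite
vertices. The free endpoints of the tails are the bottom and the top,
and all edges point towards the top. For $D=4$ this is the generator of
the Laakso graphs. For every even $D\ge4$ it satisfies the seven
conditions of \cite[Section 4.1]{DKO20}, with the same two reflections as
in the Laakso case.

\begin{proposition}\label{P:Const}
If $D\ge6n$, then $d_{BM}(\lf(B_n),\ell_1^{d(n)})\le12$. Consequently, no
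single $c>0$ satisfies \eqref{E:DKO} for all $n\ge2$ and all $B$ obeying
those conditions.
\end{proposition}

\begin{proof}
We show that $Z(B_n)$ is a small perturbation of a space spanned by
disjointly supported vectors. Below, $X$ runs over all $k$-cells with
$1\le k\le n$. Each $X$ has four \emph{square children} and $D-2$
\emph{tail children}.

Choose a geodesic between the ends of each square child of $X$. Together
they form a cycle of length $4D^{k-1}$; let $z_X$ be its signed
indicator function. Let $A_X$ be the set of edges reached from $X$ by
passing first to a square child and then to tail children only. Then
$|A_X|=4(D-2)^{k-1}$. A path in a cell between its ends crosses every tail
child, so $A_X$ is contained in the chosen cycle. The sets $A_X$ are
pairwise disjoint, because for $e\in A_X$ the cell $X$ is the smallest one
having $e$ in a square child.

Let $y_X=z_X\1_{A_X}$ and $Y=\lin\{y_X\}$. Define $U$ on $\ell_1(E)$ by
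\[
UF=F+\sum_X\frac{\langle F,y_X\rangle}{|A_X|}\,(z_X-y_X).
\]
Then $Uy_X=z_X$. Since $\sum_X|\langle F,y_X\rangle|\le\|F\|_1$,
Bernoulli's inequality gives
\[
\|U-I\|\le\max_X\frac{\|z_X-y_X\|_1}{|A_X|}
=\Big(1-\frac2D\Big)^{-(n-1)}-1\le\frac12.
\]
Hence $U$ is invertible and $\|U\|\|U^{-1}\|\le3$.

The graph $B$ has as many edges as vertices, so substituting it for one
edge increases $|E|-|V|+1$ by one. Thus $\dim Z(B_n)$ equals the number
of cells $X$, which is $\dim Y$. It follows that $U(Y)=Z(B_n)$, and
therefore $d_{BM}(\lf(B_n),\ell_1(E)/Y)\le3$.

After changing signs of coordinates, $\ell_1(E)/Y$ is the $\ell_1$-sum
of $\ell_1(E\setminus\bigcup_XA_X)$ and of spaces
$\ell_1^m/\lin\{(1,\dots,1)\}$ with $m=|A_X|$. For $x\in\ell_1^m$ let
$\bar x$ be the mean of its coordinates and $[x]$ its class in the
quotient. The linear map $S[x]=(x_j-\bar x)_{j<m}\in\ell_1^{m-1}$ is well
defined and has norm at most $2$. The numbers $x_j-\bar x$, $j\le m$,
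have zero sum, so
\[
\|[x]\|\le\sum_{j\le m}|x_j-\bar x|\le2\|S[x]\|_1.
\]
Applying these maps to the summands, we get
$d_{BM}(\ell_1(E)/Y,\ell_1^{d(n)})\le4$. This proves the first statement.
The second follows because $n/\ln n\to\infty$.
\end{proof}

\end{document}
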